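\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Pa}{\partial}
\newcommand{\0}{\vec{0}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title[Conjugate Edge Shifts and Graph Groupoids]{Conjugate Edge Shifts and Graph Groupoids: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{37B10, 46L55, 22A22}

\keywords{Edge shifts, infinite alphabets, conjugacy, graph groupoids, graph $C^*$-algebras, Leavitt path algebras}

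\begin{abstract}
Ott, Tomforde, and Willis proved that countable graphs with no sinks and no sources have isomorphic groupoids, and hence isomorphic $C^*$-algebras, whenever their edge shifts are conjugate. We give a short proof from the definitions. The main step, extending the conjugacy to the boundary path spaces, is reduced to one formula and the density of the infinite paths. The proof allows sources that emit finitely many edges. As a result it also yields their explicit isomorphism for row-finite graphs, with no boundedness assumption on the conjugacy.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The infinite paths of a finite directed graph form a compact shift space, and the use of such spaces to study $C^*$-algebras goes back to Cuntz and Krieger \cite{CK}. Compactness is lost when infinitely many edges are in use. Ott, Tomforde, and Willis \cite{OTW} restored it by adjoining finite sequences, and so attached a compact \emph{edge shift} $X_E$ to every graph $E$ without sinks. Their main theorem \cite[Theorem~8.8 and Corollary~8.9]{OTW} says that for countable graphs $E$ and $F$ with no sinks and no sources, a conjugacy $\phi : X_E \to X_F$ gives isomorphisms $\G_E \cong \G_F$ of the graph groupoids and $C^*(E) \cong C^*(F)$ of the graph $C^*$-algebras.

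The difficulty is that $\G_E$ is built from the boundary path space $\Pa E$, which differs from $X_E$. Each vertex that emits infinitely many edges is a point of $\Pa E$, whereas the only point of length zero available in $X_E$ is the empty sequence. One must therefore extend $\phi$ to these vertices. In \cite[Proposition~8.7]{OTW} such a vertex $v$ is sent to $r(\phi(e))$, where $e$ is an edge ending at $v$. An argument with sequences shows that the choice of $e$ does not matter. A second and longer one, divided into cases by the lengths of the terms and of their limit, shows that the extension is continuous.

Our aim is to remove both arguments. The idea is to define the extension on whole open sets, by a formula that is visibly continuous. On the set of \emph{all} boundary paths $x$ starting at $v$ we put
$$h(x) := \sigma_F(\phi(ex)),$$
where $e$ is one fixed edge ending at $v$ and $\sigma_F$ deletes the first edge of a path. Since $\phi$ commutes with the shift, $h$ equals $\phi$ on infinite paths. These are dense, so every identity required of $h$ is inherited from $\phi$. Different choices of $e$ never have to be compared.

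Several ingredients are due to others. The map $h$ is necessarily the one found in \cite{OTW}, and the device of prefixing an edge occurs in the arguments there. The boundary path space and the graph groupoid come from Paterson \cite{Pat} and Webster \cite{Web}. The passage from $h$ to an isomorphism of groupoids is standard: it rests on Renault's description of the topology \cite{Ren}, and appears in Brownlowe, Carlsen, and Whittaker \cite[Theorem~6.1]{BCW} and more generally in Armstrong, Brix, Carlsen, and Eilers \cite[Theorem~3.1]{ABCE}. Those results take $h$ as given. The shortest earlier route to the theorem that we know is \cite[Proposition~8.7]{OTW} followed by \cite[Theorem~6.1]{BCW}, and our contribution is the simplification of the first step, where nearly all the work lies.

Related theorems have been proved in wider settings with more machinery. Gon\c{c}alves and Royer \cite{GR1, GR2} obtain isomorphisms of ultragraph $C^*$-algebras using partial crossed products. Boava, de Castro, Gon\c{c}alves, and van Wyk \cite{BCGW1, BCGW2} treat arbitrary shift spaces in the sense of \cite{OTW}, by lifting a conjugacy to the Stone duals of certain Boolean algebras. The hypothesis we use in place of ``no sources'', that no infinite emitter is a source, is the one under which they identify graph algebras with subshift algebras \cite[Proposition~4.10]{BCGW1}.

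The sections are arranged in the following way. Section~\ref{spaces-sec} contains the definitions and three known elementary lemmas, which we prove so that nothing depends on the results of \cite{OTW}. In Section~\ref{conj-sec} we construct $h$ (see Proposition~\ref{extension-prop}) and deduce the isomorphism of groupoids (see Theorem~\ref{main-thm}). Up to that point we use only general topology. In Section~\ref{algebras-sec} we pass to $C^*$-algebras and Leavitt path algebras through their groupoid models, as is done in \cite{OTW}. We also read off the explicit isomorphism for row-finite graphs (see Corollary~\ref{explicit-cor}), which in \cite{OTW} needs a separate computation of several pages.

\medskip

\noindent \textbf{Notation and Terminology:} A \emph{graph} $E = (E^0, E^1, r, s)$ has a nonempty countable vertex set $E^0$, a countable edge set $E^1$, and range and source maps $r, s : E^1 \to E^0$. A vertex $v$ is a \emph{sink} if $s^{-1}(v)$ is empty, an \emph{infinite emitter} if $s^{-1}(v)$ is infinite, and a \emph{source} if $r^{-1}(v)$ is empty. A \emph{path} is a vertex, or a finite or infinite sequence of edges $e_1 e_2 \ldots$ with $r(e_i) = s(e_{i+1})$. We write $l(x)$ for the length of a path $x$, $s(x)$ for its first vertex, and $r(x)$ for its last vertex when $x$ is finite. The sets of finite and of infinite paths are $E^*$ and $E^\infty$. Statement numbers in \cite{OTW} refer to the arXiv version.

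\section{Boundary Paths, Edge Shifts, and Groupoids} \label{spaces-sec}

In this section we recall the three objects attached to a graph and verify what we need about their topologies. Throughout, $E$ is a graph with no sinks.

\subsection{The Boundary Path Space}

\begin{definition}
The \emph{boundary path space} $\Pa E$ consists of the infinite paths and the finite paths that end at infinite emitters. Its topology is generated by the sets
$$Z(\alpha, K) := \{ \alpha\gamma \in \Pa E : \gamma \text{ does not begin with an edge in } K \},$$
where $\alpha \in E^*$ and $K \subseteq E^1$ is finite. We abbreviate $Z(\alpha, \emptyset)$ to $Z(\alpha)$. We let $\Pa^+ E$ be the subspace of paths of positive length, and define $\sigma_E : \Pa^+ E \to \Pa E$ by $\sigma_E(e\gamma) := \gamma$ for $e \in E^1$. Thus $\sigma_E(e) = r(e)$ for a boundary path $e$ of length one.
\end{definition}

\begin{lemma} \label{boundary-lem}
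The space $\Pa E$ has the following properties.
\begin{itemize}
\item[(a)] The sets $Z(\alpha,K)$ form a basis, and $\Pa E$ is Hausdorff.
\item[(b)] $E^\infty$ is dense in $\Pa E$.
\item[(c)] For $\alpha \in E^*$, the map $\gamma \mapsto \alpha\gamma$ is a homeomorphism of $Z(r(\alpha))$ onto $Z(\alpha)$. In particular, $\sigma_E$ is continuous.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The sets $Z(v)$, $v \in E^0$, partition $\Pa E$. The sets $Z(\alpha,K)$ and $Z(\beta,L)$ intersect in $Z(\alpha, K \cup L)$ if $\alpha = \beta$, and are nested or disjoint otherwise. So we have a basis. If distinct points lie in the same $Z(v)$, let $\alpha$ be their longest common initial path. One of them continues with an edge $e$, and then $Z(\alpha e)$ and $Z(\alpha, \{e\})$ separate them.

(b) A point of $Z(\alpha,K)$ either begins with some $\alpha e$ with $e \notin K$, or equals $\alpha$, in which case $r(\alpha)$ is an infinite emitter. Either way $r(\alpha)$ emits an edge $e \notin K$. As there are no sinks, $\alpha e$ extends to an infinite path.

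(c) This bijection carries $Z(\delta,K)$ onto $Z(\alpha\delta,K)$ whenever $s(\delta) = r(\alpha)$, and these sets form bases of the two spaces. On each open set $Z(e)$, the map $\sigma_E$ is the inverse of $\gamma \mapsto e\gamma$.
\end{proof}

\subsection{The Edge Shift}

\begin{definition}
The \emph{full shift} $\Sigma_\A$ over an alphabet $\A$ is the boundary path space of the graph with one vertex $\0$ and edge set $\A$. It is $\A^\N$ if $\A$ is finite. Otherwise it consists of all finite and infinite sequences of letters, with $\0$ as the empty sequence. We denote its basic open sets by $[w,K]$, to distinguish them from those of $\Pa E$. The \emph{shift map} $\sigma$ fixes $\0$ and deletes the first letter of any other sequence. The \emph{edge shift} $X_E$ is the closure of $E^\infty$ in $\Sigma_{E^1}$.
\end{definition}

\begin{lemma} \label{same-space-lem}
We have $X_E \setminus \{\0\} = \Pa^+ E$ as topological spaces.
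\end{lemma}

\begin{proof}
Since $Z(v,K) \cap \Pa^+ E$ is a union of sets $Z(e)$, the $Z(\alpha,K)$ with $l(\alpha) \geq 1$ form a basis for $\Pa^+ E$. Likewise the $[w,K]$ with $l(w) \geq 1$ form a basis for $Y := \Sigma_{E^1} \setminus \{\0\}$. Such a set meets $\Pa^+ E$ in $Z(w,K)$ if $w$ is a path, and misses $\Pa^+ E$ otherwise. Hence $\Pa^+ E$ is a subspace of $Y$.

A point of $Y \setminus \Pa^+ E$ either begins with a finite sequence $w$ that is not a path, or is a finite path $w$ whose range emits only a finite set $K$ of edges. Accordingly $[w,\emptyset]$ or $[w,K]$ is a neighborhood missing $\Pa^+ E$. Thus $\Pa^+ E$ is closed in $Y$, and by Lemma~\ref{boundary-lem}(b) it is the closure of $E^\infty$ in $Y$.
\end{proof}

The maps $\sigma$ and $\sigma_E$ agree on boundary paths of length at least two. If $E^1$ is infinite, then every $[\0,K]$ meets $E^\infty$, so $\0 \in X_E$. It follows that $\sigma(X_E) \subseteq X_E$.

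\begin{definition}
A \emph{conjugacy} is a length-preserving homeomorphism $\phi : X_E \to X_F$ with $\phi \circ \sigma = \sigma \circ \phi$. We write $X_E \cong X_F$ if one exists.
\end{definition}

\begin{remark} \label{agree-rem}
These definitions agree with those of \cite{OTW}. For finite $\A$ both give the product topology on $\A^\N$. For infinite $\A$, let $\A_\infty = \A \cup \{\infty\}$ be the one-point compactification. The topology in \cite{OTW} is the quotient topology for the map $Q : \A_\infty^\N \to \Sigma_\A$ that cuts a sequence off before its first $\infty$. The set
$$Q^{-1}([w_1 \ldots w_n,K]) = \{w_1\} \times \cdots \times \{w_n\} \times (\A_\infty \setminus K) \times \A_\infty \times \cdots$$
is open. So for our topology $Q$ is a continuous surjection from a compact space onto a Hausdorff space, and is therefore a quotient map. In particular edge shifts are compact Hausdorff spaces, and it makes no difference that \cite{OTW} asks only for a continuous bijection where we ask for a homeomorphism.
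\end{remark}

\subsection{The Graph Groupoid}

\begin{definition}
For $\alpha, \beta \in E^*$ with $r(\alpha) = r(\beta)$ and finite $K \subseteq E^1$, put
$$Z(\alpha,\beta,K) := \{ (\alpha\gamma,\, l(\alpha) - l(\beta),\, \beta\gamma) : \gamma \in Z(r(\alpha),K) \}.$$
The \emph{graph groupoid} $\G_E \subseteq \Pa E \times \Z \times \Pa E$ is the union of these sets, with the topology they generate. Its operations are $(x,j,y)(y,k,z) := (x,j+k,z)$ and $(x,k,y)^{-1} := (y,-k,x)$.
\end{definition}

\begin{lemma}[cf.~\cite{Ren} and Section~2.3 of \cite{BCW}] \label{groupoid-top-lem}
The sets
$$W(U,m,n,V) := \{ (x,m-n,y) : x \in U,\ y \in V,\ \sigma_E^m(x) = \sigma_E^n(y) \},$$
for open $U, V \subseteq \Pa E$ and integers $m,n \geq 0$, cover $\G_E$ and generate its topology. Here it is understood that $l(x) \geq m$ and $l(y) \geq n$.
\end{lemma}

\begin{proof}
We have $Z(\alpha,\beta,K) = W(Z(\alpha,K), l(\alpha), l(\beta), Z(\beta))$. Conversely, a point of $W(U,m,n,V)$ has the form $(\alpha\gamma, m-n, \beta\gamma)$ with $l(\alpha) = m$ and $l(\beta) = n$. By Lemma~\ref{boundary-lem}(c), $\gamma$ has a neighborhood $Z(\delta,K)$ with $Z(\alpha\delta,K) \subseteq U$ and $Z(\beta\delta,K) \subseteq V$. The point then lies in $Z(\alpha\delta,\beta\delta,K) \subseteq W(U,m,n,V)$.
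\end{proof}

\section{Conjugacy and Isomorphism of Groupoids} \label{conj-sec}

With the definitions in place, we now prove the theorem. Its hypotheses hold, in particular, for all graphs with no sinks and no sources.

\begin{proposition} \label{extension-prop}
Let $E$ and $F$ be graphs with no sinks in which no infinite emitter is a source, and let $\phi : X_E \to X_F$ be a conjugacy. Then there is a length-preserving homeomorphism $h : \Pa E \to \Pa F$ such that $h = \phi$ and $h \circ \sigma_E = \sigma_F \circ h$ on $\Pa^+ E$.
\end{proposition}

\begin{proof}
By Lemma~\ref{same-space-lem}, $\phi$ restricts to a homeomorphism $\Pa^+ E \to \Pa^+ F$. Fix an edge $e_v$ ending at each infinite emitter $v$, and for $v \in E^0$ and $x \in Z(v)$ put
$$h(x) := \begin{cases} \sigma_F(\phi(e_v x)) & \text{if $v$ is an infinite emitter,} \\ \phi(x) & \text{otherwise (so that $Z(v) \subseteq \Pa^+ E$).} \end{cases}$$
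Then $h$ preserves length. It is continuous, because the open sets $Z(v)$ partition $\Pa E$ and on each of them $h$ is a composition of continuous maps. It equals $\phi$ on $\Pa^+ E$, because $\sigma_F(\phi(e_v x)) = \sigma(\phi(e_v x)) = \phi(x)$ when $l(x) \geq 1$.

Construct $h' : \Pa F \to \Pa E$ from $\phi^{-1}$ in the same way. The identities
$$h' \circ h = \id, \qquad h \circ h' = \id, \qquad h \circ \sigma_E = \sigma_F \circ h$$
hold on infinite paths, where $h = \phi$ and $h' = \phi^{-1}$. Continuous maps into a Hausdorff space that agree on a dense set are equal, so by Lemma~\ref{boundary-lem} the identities hold on all of $\Pa E$, $\Pa F$, and $\Pa^+ E$, respectively.
\end{proof}

\begin{theorem} \label{main-thm}
Let $E$ and $F$ be graphs with no sinks in which no infinite emitter is a source. Every conjugacy $\phi : X_E \to X_F$ induces an isomorphism of topological groupoids $H : \G_E \to \G_F$.
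\end{theorem}

\begin{proof}
Take $h$ from Proposition~\ref{extension-prop}, and define a bijection from $\Pa E \times \Z \times \Pa E$ onto $\Pa F \times \Z \times \Pa F$ by
$$H(x,k,y) := (h(x),k,h(y)).$$
Since $h$ is a length-preserving bijection intertwining $\sigma_E$ and $\sigma_F$, we have $\sigma_E^m(x) = \sigma_E^n(y)$ if and only if $\sigma_F^m(h(x)) = \sigma_F^n(h(y))$. Thus $H$ carries $W(U,m,n,V)$ onto $W(h(U),m,n,h(V))$. As $h$ is a homeomorphism, Lemma~\ref{groupoid-top-lem} shows that $H$ restricts to a homeomorphism of $\G_E$ onto $\G_F$. By its formula, $H$ and its inverse preserve composability, products, and inverses.
\end{proof}

The next example shows that the condition on sources cannot be omitted, even for one of the two graphs. The graph $E$ is taken from \cite[Example~4.11]{BCGW1}.

\begin{example}
Let $E$ have two vertices $v$ and $w$, a loop $f$ at $w$, and edges $e_1, e_2, \ldots$ from $v$ to $w$. Form $F$ by replacing $v$ with vertices $v_1, v_2, \ldots$ and letting $e_n$ start at $v_n$. The graphs have the same edges and the same infinite paths, so $X_E = X_F$. The space $\Pa F = \{ ff\ldots \} \cup \{ e_n ff\ldots : n \geq 1 \}$ is infinite and discrete. The space $\Pa E$ has one more point $v = \lim_n e_n ff\ldots$ and is compact. These are the unit spaces of the groupoids, so $\G_E \not\cong \G_F$.
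\end{example}

\section{$C^*$-algebras and Leavitt Path Algebras} \label{algebras-sec}

In this section we draw the consequences of Theorem~\ref{main-thm} for the graph $C^*$-algebra $C^*(E)$, and for the Leavitt path algebra $L_R(E)$ over a commutative unital ring $R$. In either algebra we denote the standard generators by $p_v$, $s_e$, and $s_e^*$. We put $s_\alpha := s_{e_1} \cdots s_{e_n}$ for a path $\alpha = e_1 \ldots e_n$ and $s_v := p_v$ for a vertex $v$. The corresponding elements for $F$ are written $t_\mu$.

\subsection{Algebras of Countable Graphs}

We use the standard groupoid models. For any graph $E$, the groupoid $\G_E$ is Hausdorff and \'etale, with a basis of compact open sets, and there are isomorphisms
\begin{equation} \label{models-eq}
C^*(E) \cong C^*(\G_E) \qquad \text{and} \qquad L_R(E) \cong A_R(\G_E)
\end{equation}
sending $s_\alpha s_\beta^*$ to the characteristic function of $Z(\alpha,\beta,\emptyset)$ whenever $r(\alpha) = r(\beta)$. Here $A_R(\G_E)$ is the convolution algebra of locally constant, compactly supported functions $\G_E \to R$. For the first isomorphism see \cite{Pat} or \cite[Proposition~2.2]{BCW}. For the second see \cite[Examples~2.1 and~3.2]{CS}, where edges are oriented the opposite way.

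\begin{corollary} \label{algebra-cor}
Let $E$ and $F$ be graphs with no sinks in which no infinite emitter is a source. If $X_E \cong X_F$, then $C^*(E) \cong C^*(F)$, and $L_R(E) \cong L_R(F)$ for every commutative unital ring $R$.
\end{corollary}

\begin{proof}
With $H$ as in Theorem~\ref{main-thm}, the map $f \mapsto f \circ H^{-1}$ on compactly supported functions induces isomorphisms $C^*(\G_E) \cong C^*(\G_F)$ and $A_R(\G_E) \cong A_R(\G_F)$. Now apply \eqref{models-eq}.
\end{proof}

\subsection{Algebras of Row-Finite Graphs}

A graph is \emph{row-finite} if it has no infinite emitters. For such graphs our condition on sources is vacuous, $\Pa E = E^\infty$, and $h$ is the restriction of $\phi$. For a finite path $\mu$ of positive length, let $\mu'$ be the path that remains after deleting its first edge.

\begin{corollary} \label{explicit-cor}
Let $E$ and $F$ be row-finite graphs with no sinks, and let $\phi : X_E \to X_F$ be any conjugacy. For each $e \in E^1$ there is a finite set $M_e \subseteq F^* \setminus F^0$ with $\phi(Z(e)) = \bigsqcup_{\mu \in M_e} Z(\mu)$. For any such sets, each isomorphism $\pi$ of Corollary~\ref{algebra-cor} satisfies
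$$\pi(s_e) = \sum_{\mu \in M_e} t_\mu t_{\mu'}^* \qquad \text{and} \qquad \pi(p_v) = \sum_{e \in s^{-1}(v)} \, \sum_{\mu \in M_e} t_\mu t_\mu^*.$$
\end{corollary}

\begin{proof}
The set $Z(e) = X_E \setminus [\0,\{e\}]$ is compact by Remark~\ref{agree-rem}. So $\phi(Z(e))$ is a compact open subset of $F^\infty$, and hence a finite union of sets $Z(\mu)$. Since $F$ is row-finite, we may subdivide so that the finitely many $\mu$ have a common positive length, which makes the union disjoint.

The map $H$ carries $Z(e,r(e),\emptyset) = \{ (x,1,\sigma_E(x)) : x \in Z(e) \}$ onto
$$\{ (y,1,\sigma_F(y)) : y \in \phi(Z(e)) \} = \bigsqcup_{\mu \in M_e} Z(\mu,\mu',\emptyset).$$
Similarly it carries $Z(v,v,\emptyset)$ onto the disjoint union of the sets $Z(\mu,\mu,\emptyset)$ with $s(e) = v$ and $\mu \in M_e$. Taking characteristic functions gives the formulas.
\end{proof}

\begin{remark}
If $\phi^{-1}$ acts letter by letter, then $M_e$ may be taken to be the set of first edges of the paths in $\phi(Z(e))$. In that case $\pi(s_e) = \sum_{g \in M_e} t_g$, and we recover \cite[Theorem~8.13]{OTW}. Corollary~\ref{explicit-cor} also gives \cite[Theorem~8.16]{OTW}, without recoding and without the assumption that $\phi$ and $\phi^{-1}$ are bounded sliding block codes.
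\end{remark}

\end{document}
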